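\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Lev}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\fmin}{f_{\rm min}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Non--Asymptotic Linear Convergence of the BFGS Method\\ for Convex Problems with Degenerate Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BFGS method is known to minimize any twice continuously differentiable convex function with bounded level sets. Its general linear and superlinear rates, however, require nondegenerate curvature at the solution. When the objective grows more slowly than a quadratic in some direction, the known bounds are sublinear, apart from special cases. We prove that the unmodified method, with any Armijo--Wolfe line search and any initialization, converges R--linearly on \emph{every} real analytic convex function that attains its minimum. The same holds for every convex $C^p$ function that satisfies a H\"olderian error bound of order $p$. For convex polynomials and for $\ell_p$ regression with $p\ge2$, the bound holds from the first iteration, and the rate depends only on the dimension, the degree, and the line search parameters. The proof replaces strong convexity by a global error bound in the seminorm of the Hessian, which stays valid at degenerate minimizers.
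\end{abstract}

\section{Introduction}
Quasi--Newton methods are among the most widely used tools for model fitting and for unconstrained optimization in general. Given a smooth convex problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^n}\ f(x),
\end{equation}
a point $x^0$, and a symmetric positive definite matrix $B_0$, the BFGS method computes
\begin{equation}\label{eq:bfgs}
x^{k+1}=x^k-\alpha_kB_k^{-1}g_k,\qquad
B_{k+1}=B_k-\frac{B_ks_ks_k^TB_k}{s_k^TB_ks_k}+\frac{y_ky_k^T}{y_k^Ts_k}.
\end{equation}
Here $g_k=\nabla f(x^k)$, $s_k=x^{k+1}-x^k$, $y_k=g_{k+1}-g_k$, and $\alpha_k>0$ comes from a line search. Powell~\cite{P76} proved in 1976 that the objective values converge to the optimal value if $f$ is convex and $C^2$ with bounded level sets. Under further smoothness, he also obtained superlinear convergence when the Hessian at the minimizer is positive definite. This leaves open the speed of the method when that Hessian is singular. The question already arises for the classical test function~\cite{P62}
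\begin{equation}\label{eq:singular}
f(x)=(x_1+10x_2)^2+5(x_3-x_4)^2+(x_2-2x_3)^4+10(x_1-x_4)^4,
\end{equation}
and for $\ell_p$ regression with $p>2$ when enough residuals vanish at the optimum.

Much of the later theory quantifies the nondegenerate case. Byrd and Nocedal~\cite{BN89} gave a general proof of linear convergence under strong convexity. Explicit local superlinear rates were obtained by Rodomanov and Nesterov~\cite{RN21}, and explicit global rates by Jin, Jiang, and Mokhtari~\cite{JJM24}. Jin and Mokhtari~\cite{JM25} replaced strong convexity by strong self--concordance, but they still require a positive definite Hessian. For general smooth convex functions, Ding, Jin, Yang, and Zhou~\cite{DJYZ26} recently established complexity bounds, and these are sublinear. Nonsmooth objectives are the subject of a separate line of work~\cite{LO13,GL17,X26}.

Linear rates at singular solutions are known in restricted settings. Decker and Kelley~\cite{DK85} proved a local result for Broyden's method on a class of singular equations. The closest result for BFGS is due to Jin, Ren, Ho, and Mokhtari~\cite{JRHM22}. They prove linear convergence for $f(x)=\|Ax-b\|_2^q$, where $q\ge4$ and the system $Ax=b$ has a unique solution, provided that $B_0=\nabla^2f(x^0)$ and $\alpha_k=1$. This initialization keeps all iterates on one line, and the authors stress that their analysis depends on the special structure. To our knowledge, no linear rate for BFGS with an Armijo--Wolfe line search has been proved even for~\eqref{eq:singular}.

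The obstacle is that the curvature of $f$ decays as the iterates converge, at different speeds in different directions. The matrix $B_k$ may retain curvature that is exponentially larger than the current one. The standard analysis pays for such overestimates through $\tr B_k$, and so its iteration count is linear in their size. A linear rate requires a cost that is only logarithmic.

In this paper we prove that BFGS converges R--linearly on every real analytic convex function that has a minimizer. We make no assumption on the rank of the Hessian, the order of degeneracy, the starting point, or $B_0$. Both the objective values and the iterates converge linearly, and with the usual bisection line search the number of function evaluations needed for accuracy $\varepsilon$ is $O(\log(1/\varepsilon))$. For convex polynomials, the coefficients and the initialization enter the iteration count only through a logarithm. The rate we prove deteriorates very quickly with the dimension, so our result determines the order of convergence but not its best constant.

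Our starting point is an idea from So's analysis of inexact gradient methods~\cite{S13}, which builds on the work of Luo and Tseng~\cite{LT93}. There, strong convexity is replaced by an error bound that holds on a whole level set. This yields a contraction, perturbed by the errors, that is valid at every iteration. The Euclidean error bound of~\cite{S13} is false for~\eqref{eq:singular}. We show that a global error bound does hold if distance is measured by the local Hessian. We then treat the terms $y_ky_k^T/y_k^Ts_k$ in~\eqref{eq:bfgs} as perturbations and control them with this bound. The resulting recurrence concerns a new potential function, which records the shape of the current level set at $n+1$ scales.

\section{Preliminaries}
\subsection{Setup and Notation}
The following assumption is in force throughout.
\begin{ass}\label{ass:basic}
The function $f:\R^n\to\R$ is convex and twice continuously differentiable, and its set of minimizers $\X$ is non--empty.
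\end{ass}
Let $\fmin$ be the optimal value, let $x^0\notin\X$, and put
\[
\delta_k=f(x^k)-\fmin,\qquad \Lev=\{x:f(x)\le f(x^0)\},\qquad \|w\|_{B_k}=(w^TB_kw)^{1/2}.
\]
For a compact set $Z$, we write $\osc(Z)=\max_Zf-\min_Zf$ and $Z-Z=\{z-z':z,z'\in Z\}$. We also write $\ln^+a=\max\{0,\ln a\}$. A sequence converges \emph{R--linearly} if its distance to the limit is $O(\mu^k)$ for some $\mu\in(0,1)$.

\subsection{The BFGS Method}
Let $\Delta_k=-g_k^Ts_k$. We call the output of~\eqref{eq:bfgs} a \emph{BFGS sequence} if, for fixed $c_1\in(0,1)$ and $c_2\in[0,1)$, every step satisfies the Armijo--Wolfe conditions
\begin{equation}\label{eq:wolfe}
f(x^k)-f(x^{k+1})\ge c_1\Delta_k,\qquad y_k^Ts_k\ge(1-c_2)\Delta_k.
\end{equation}
Then $\Delta_k>0$ and each $B_k$ is positive definite. If an iterate is optimal, the method stops and our bounds hold trivially from then on.

The first proposition lets us remove the directions along which $f$ is constant. It is proved in Appendix~\ref{app:reduce}.
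\begin{prop}\label{prop:reduce}
Suppose that $\X$ is an affine subspace of codimension $\nu$. Then there is a $P\in\R^{n\times\nu}$ with $P^TB_0P=I$ for which the following hold.
\begin{enumerate}
\item[(a)] The function $f$ is invariant under translations parallel to $\X$. The function $\tilde f(\xi)=f(x^0+P\xi)$ has a unique minimizer, compact level sets, and optimal value $\fmin$.
\item[(b)] We have $x^k=x^0+P\xi^k$, where $\{\xi^k\}$ is a BFGS sequence for $\tilde f$ with matrices $P^TB_kP$ and the same step sizes.
\item[(c)] The constants
\begin{equation}\label{eq:DL}
D=\sup_{x\in\Lev}\ \min_{z\in\X}\|x-z\|_{B_0},\qquad L=\sup_{x\in\Lev}\lambda_{\max}\big(B_0^{-1}\nabla^2f(x)\big)
\end{equation}
are finite, and they are the same for $\tilde f$ as for $f$.
\end{enumerate}
\end{prop}

We use three elementary consequences of the update formula and claim no novelty for them. Parts (b) and (c) are the determinant and trace estimates of Powell~\cite{P76}.
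\begin{prop}\label{prop:update}
Every BFGS sequence has the following properties.
\begin{enumerate}
\item[(a)] For all $z\in\R^n$,
\begin{equation}\label{eq:identity}
\|z-x^{k+1}\|_{B_{k+1}}^2=\|z-x^k\|_{B_k}^2-\frac{\alpha_k}{\Delta_k}\big(g_k^T(z-x^k)\big)^2+\frac{\big(y_k^T(z-x^{k+1})\big)^2}{y_k^Ts_k}.
\end{equation}
\item[(b)] $\det B_{k+1}\ge(1-c_2)\alpha_k^{-1}\det B_k$.
\item[(c)] If $B_0=I$ and $L<\infty$, then $\tr B_k\le n+kL$ and
\begin{equation}\label{eq:steps}
\sum_{j=0}^{k-1}\ln\alpha_j\ge k\big(\ln(1-c_2)-1\big)-n\ln(1+L).
\end{equation}
\end{enumerate}
\end{prop}
The proof is in Appendix~\ref{app:update}.

\section{An Error Bound in the Hessian Seminorm}
We say that $f$ satisfies the \emph{Hessian error bound} on a convex set $\Omega$, with constant $\tau\ge1$, if
\begin{equation}\label{eq:eb}
(v-u)^T\nabla^2f(u)(v-u)\le\tau\cdot\osc([u,v])\quad\text{for all }u,v\in\Omega.
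\end{equation}
For $v\in\X$, this bounds the squared distance from $u$ to $v$, measured by $\nabla^2f(u)$, by $\tau(f(u)-\fmin)$. Condition~\eqref{eq:eb} asks for such an estimate on every segment. It is preserved, with the same $\tau$, when $f$ is composed with an affine map. It allows the Hessian to vanish, and the next theorem shows that it holds whenever $f$ is not infinitely flat along any line. Comparing a function of finite type with its Taylor polynomials is a familiar device; see, e.g.,~\cite{BNW88}.

\begin{thm}\label{thm:eb}
Let $f$ be of class $C^p$ for an integer $p\ge2$, and let $\Omega$ be compact and convex. Suppose that for each $u\in\Omega$ and each unit vector $e$, the function $\lambda\mapsto f(u+\lambda e)$ has a non--zero derivative at $0$ of some order between $1$ and $p$. Then~\eqref{eq:eb} holds on $\Omega$ for some $\tau\ge1$.
\end{thm}
\begin{proof}
Let $\gamma_j=\gamma_j(u,e)$ be the $j$--th Taylor coefficient of $\lambda\mapsto f(u+\lambda e)$ at $0$. By compactness, there is a $\gamma>0$ with $\sum_{j=1}^p|\gamma_j|\ge\gamma$ for all $(u,e)$. Let $v=u+\ell e\in\Omega$ with $\ell>0$. The derivatives of order $p$ are uniformly continuous on $\Omega$, so
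\[
\Big|f(u+\lambda\ell e)-f(u)-\sum_{j=1}^p\gamma_j\ell^j\lambda^j\Big|\le\eta(\ell)\,\ell^p\quad\text{for }\lambda\in[0,1],
\]
where $\eta$ does not depend on $(u,e)$ and $\eta(\ell)\to0$ as $\ell\to0$. All norms on the polynomials of degree at most $p$ are equivalent. Hence, for some $c=c(p)>0$,
\[
\osc([u,v])\ge2c\sum_{j=1}^p|\gamma_j|\ell^j-\eta(\ell)\ell^p.
\]
Choose $\ell_0\in(0,1]$ such that $\eta\le c\gamma$ on $(0,\ell_0]$. For $\ell\le\ell_0$, the sum is at least $\gamma\ell^p$, and therefore
\[
\osc([u,v])\ge c\sum_{j=1}^p|\gamma_j|\ell^j\ge c\max\Big\{\gamma\ell^p,\ \tfrac12(v-u)^T\nabla^2f(u)(v-u)\Big\}.
\]
This proves~\eqref{eq:eb} for short segments. A longer segment contains one of length $\ell_0$, so its oscillation is at least $c\gamma\ell_0^p$. Since the left--hand side of~\eqref{eq:eb} is bounded on $\Omega\times\Omega$, the theorem follows.
\end{proof}

We shall apply the error bound through the following proposition, which is proved in Appendix~\ref{app:eb}.
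\begin{prop}\label{prop:eb}
Suppose that~\eqref{eq:eb} holds on $\Lev$, and put $\kappa=4\tau$.
\begin{enumerate}
\item[(a)] If $Z\subseteq\Lev$ is compact and convex, $u\in Z$, and $w\in Z-Z$, then $w^T\nabla^2f(u)w\le\kappa\osc(Z)$.
\item[(b)] If such a set $Z$ contains $x^j$ and $x^{j+1}$, then $(y_j^Tw)^2/y_j^Ts_j\le\kappa\osc(Z)$ for all $w\in Z-Z$.
\item[(c)] The set $\X$ is an affine subspace.
\end{enumerate}
\end{prop}

\section{Convergence Analysis of the BFGS Method}\label{sec:conv}
In this section we assume that~\eqref{eq:eb} holds on $\Lev$. Let $\nu\le n$ be the codimension of $\X$, and set
\begin{equation}\label{eq:const}
\kappa=4\tau,\qquad C=2^{22}\kappa,\qquad m=\left\lceil\frac{C^{\,4^{\nu+2}}}{c_1(1-c_2)}\right\rceil,\qquad R=128\kappa m.
\end{equation}
By Propositions~\ref{prop:reduce} and~\ref{prop:eb}(c), we may replace $f$ by $\tilde f$. In all definitions and proofs of this section, we therefore assume that
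\[
\X=\{x^*\},\qquad \nu=n,\qquad B_0=I,\qquad \Lev\text{ is compact}.
\]
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are stated for the original problem.

\subsection{The Potential Function}
Let $x^k$ be a non--optimal iterate. For $r>0$, define
\begin{gather*}
Z_k(r)=\{z:f(z)\le f(x^k),\ \|z-x^k\|_{B_k}\le r\},\\
\D_k(r)=Z_k(r)-Z_k(r),\qquad h_k(r)=\osc(Z_k(r)).
\end{gather*}
The set $\D_k(r)$ is convex and symmetric. The number $h_k(r)$ is the largest decrease of $f$ available within distance $r$ of $x^k$. The function $h_k$ is positive, non--decreasing, concave, and bounded by $\delta_k$. Contracting $Z_k(\rho)$ towards $x^k$ shows that
\begin{equation}\label{eq:scale}
\frac r\rho\,\D_k(\rho)\subseteq\D_k(r)\subseteq\D_k(\rho)\quad\text{and}\quad h_k(r)\ge\frac r\rho\,h_k(\rho)\qquad\text{for }0<r\le\rho.
\end{equation}
Thus $h_k(r)/r^2$ decreases strictly and continuously from $\infty$ to $0$. Let $t_k$ be the point at which it equals $1/R$. Then
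\begin{equation}\label{eq:t}
h_k(t_k)=t_k^2/R,\qquad h_k(r)\le rt_k/R\quad\text{for }r\ge t_k.
\end{equation}

An \emph{$i$--disc of radius $\rho$} at time $k$ is a set $\{v\in U:\|v\|_{B_k}\le\rho\}$, where $U$ is an $i$--dimensional subspace. (Inscribed discs of this kind define the Bernstein widths of a convex body~\cite{Pi85}.) For $i=1,\ldots,n$, let
\[
r_{k,i}=\sup\{r>0:\D_k(r)\text{ contains an $i$--disc of radius }r/2\},
\]
with $\sup\emptyset=0$. This is the largest scale at which the level set is still thick in $i$ directions around $x^k$. Since $\Lev$ is compact, we have $\infty>r_{k,1}\ge\cdots\ge r_{k,n}$. Our potential function is
\[
\Phi_k=\sum_{i=1}^{n+1}4^{-i}\ln a_{k,i},\qquad\text{where }a_{k,i}=\max\{r_{k,i},t_k\}\text{ for }i\le n\text{ and }a_{k,n+1}=t_k.
\]
We write $\omega=\sum_{i=1}^{n+1}4^{-i}\in(1/4,1/3)$.

The error bound implies that a small disc at one scale produces a proportionally large disc at a smaller scale. This also links $\Phi_k$ to the optimality gap.
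\begin{prop}\label{prop:disc}
Let $x^k$ be non--optimal.
\begin{enumerate}
\item[(a)] If $\D_k(r)$ contains an $i$--disc of radius $\rho\in(0,r]$, then $r_{k,i}\ge\rho^2/(\kappa r)$.
\item[(b)] If $f(z)\le f(x^k)$, then $\|z-x^k\|_{B_k}\le\kappa r_{k,1}$.
\item[(c)] We have $\Phi_k\ge\frac\omega2\ln(R\delta_k/\kappa)$ and $\Phi_0\le\frac\omega2\ln\big(R(\delta_0+D^2)\big)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $U$ be the subspace of the disc, and put $\bar r=\rho^2/(\kappa r)\le r$. Take $v\in U$ with $\|v\|_{B_k}\le\bar r/2$. It suffices to show that $v\in\D_k(\bar r)$. Since $(2\rho/\bar r)v\in\D_k(r)$, Proposition~\ref{prop:eb}(a) gives
\[
v^T\nabla^2f(u)v\le\frac{\bar r^2}{4\rho^2}\,\kappa h_k(r)=\frac{\bar r}{4r}\,h_k(r)\quad\text{for all }u\in Z_k(r).
\]
Let $z$ minimize $f$ over $Z_k(\bar r/2)$. By~\eqref{eq:scale}, $f(z)\le f(x^k)-\bar rh_k(r)/(2r)$. As $\D_k(\bar r)$ is symmetric, we may assume that $\nabla f(z)^Tv\le0$. The points $z+\lambda v$ with $\lambda\in[0,1]$ are within distance $\bar r$ of $x^k$. As long as $[z,z+\lambda v]\subseteq Z_k(r)$, Taylor's theorem gives
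\[
f(z+\lambda v)\le f(z)+\frac{\bar r}{8r}h_k(r)\le f(x^k)-\frac{3\bar r}{8r}h_k(r).
\]
By continuity, this holds for all $\lambda\in[0,1]$. Hence $z$ and $z+v$ both lie in $Z_k(\bar r)$, as required.

(b) If $r=\|z-x^k\|_{B_k}>0$, then $\D_k(r)$ contains the segment with endpoints $\pm(z-x^k)$. This is a $1$--disc of radius $r$, so (a) applies.

(c) By (b) and~\eqref{eq:t}, we have $\delta_k=h_k(\kappa a_{k,1})\le\kappa a_{k,1}t_k/R$. Since $a_{k,i}\ge t_k$ for all $i$ and $1/4\ge\omega/2$,
\[
\Phi_k\ge\tfrac14\ln a_{k,1}+\big(\omega-\tfrac14\big)\ln t_k\ge\tfrac\omega2\ln(a_{k,1}t_k)\ge\tfrac\omega2\ln(R\delta_k/\kappa).
\]
The diameter of $\Lev$ is at most $2D$, so $r_{0,i}\le4D$. Also $t_0^2\le R\delta_0$. Hence $a_{0,i}^2\le R(\delta_0+D^2)$ for all $i$.
\end{proof}

\subsection{A Recurrence for the Potential}
We now compare the potential at the two ends of a block of at most $m$ iterations. An individual scale $a_{k,i}$ can grow during the block. We show that, up to constants, this is possible only if a scale of smaller index shrinks. The weights $4^{-i}$ make the shrinkage dominate.

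\begin{prop}\label{prop:rec}
Let $k<k'\le k+m$, and suppose that $x^{k'}$ is non--optimal. Then
\begin{equation}\label{eq:rec}
\Phi_{k'}\le\Phi_k+\frac{\ln C}{3}-\frac{\ln^+\Gamma}{4^{n+2}},\qquad\text{where }\ \Gamma=\frac{c_1}{2R}\Bigg(\sum_{j=k}^{k'-1}\sqrt{\alpha_j}\Bigg)^2.
\end{equation}
\end{prop}
\begin{proof}
We drop the index $k$ and mark objects at time $k'$ by a prime. Thus $x=x^k$, $x'=x^{k'}$, $|\cdot|=\|\cdot\|_{B_k}$, $|\cdot|'=\|\cdot\|_{B_{k'}}$, and likewise for $Z,\D,h,t,r_i,a_i$. Primes do not denote derivatives in this proof, and sums over $j$ run from $k$ to $k'-1$. Define the seminorm
\[
Y(w)=\Bigg(\sum_j\frac{(y_j^Tw)^2}{y_j^Ts_j}\Bigg)^{1/2}.
\]
Discarding the negative semidefinite terms in~\eqref{eq:bfgs} gives
\begin{equation}\label{eq:norms}
|w|'\le|w|+Y(w)\quad\text{for all }w\in\R^n.
\end{equation}

\medskip\noindent\emph{Step 1: Bounding the perturbation $Y$.}
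Put
\[
b=\max\Big\{t,\max_{k\le l\le k'}|x^l-x|\Big\},\qquad\theta=\max\{t',\sqrt{bt}\}\ge t.
\]
The iterates $x^k,\ldots,x^{k'}$ lie in $Z(b)$. By~\eqref{eq:t},
\begin{equation}\label{eq:drop}
f(x)-f(x')\le h(b)\le\theta^2/R.
\end{equation}
For $k\le l\le k'$, take $z=x^l$ in~\eqref{eq:identity}, sum over the iterations $l,\ldots,k'-1$, and apply Proposition~\ref{prop:eb}(b) to $Z(b)$. This gives $(|x^l-x'|')^2\le m\kappa h(b)\le\theta^2$. Consequently, for every $r\ge\theta$, the compact convex set
\[
W(r)=\{z:f(z)\le f(x),\ |z-x'|'\le r\}
\]
contains $x^k,\ldots,x^{k'}$. It also contains $Z'(r)$. By~\eqref{eq:t} and~\eqref{eq:drop},
\[
\osc(W(r))=f(x)-f(x')+h'(r)\le2r^2/R.
\]
Since $R=128\kappa m$, Proposition~\ref{prop:eb}(b) now yields
\begin{equation}\label{eq:Y}
\frac{(y_j^Tw)^2}{y_j^Ts_j}\le\frac{r^2}{64m}\quad\text{and}\quad Y(w)\le\frac r8\qquad\text{for }r\ge\theta,\ w\in W(r)-W(r),\ k\le j<k'.
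\end{equation}

For $r\ge\theta$, let $\psi(r)=\max\{r,\max_{z\in W(r)}|z-x|\}$. This function is non--decreasing, and $W(r)\subseteq Z(\psi(r))$. We claim that
\begin{equation}\label{eq:floor}
\theta^2\le t\,\psi(\theta).
\end{equation}
If $\theta^2=bt$, this follows from $\psi(\theta)\ge b$. If $\theta=t'$, then $Z'(t')\subseteq Z(\psi(\theta))$, and~\eqref{eq:t} gives $\theta^2/R=h'(t')\le h(\psi(\theta))\le t\psi(\theta)/R$.

Define the radii $\rho_1\ge\cdots\ge\rho_{n+1}$ and the distortions $S_i\ge1$ by
\[
\rho_i=\max\{r_i',\theta\}\ \ (i\le n),\qquad\rho_{n+1}=\theta,\qquad S_i=\frac{\psi(\rho_i)}{\rho_i},\qquad S_0=1.
\]
Note that $\rho_i\ge a_i'$ for all $i$.

\medskip\noindent\emph{Step 2: A scale can grow only in proportion to its distortion.} We show that
\begin{equation}\label{eq:A}
\rho_i\le64\kappa S_ia_i\quad\text{for }i=1,\ldots,n+1.
\end{equation}
If $\rho_i=\theta$, this follows from~\eqref{eq:floor} and $a_i\ge t$. Otherwise $\rho_i=r_i'>\theta$. By the definition of $r_i'$, there is an $i$--dimensional subspace $U_i$ such that
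\[
\{v\in U_i:|v|'\le\rho_i/4\}\subseteq\D'(\rho_i)\subseteq W(\rho_i)-W(\rho_i)\subseteq\D(S_i\rho_i).
\]
A vector $v\in U_i$ with $|v|'=\rho_i/4$ therefore has $Y(v)\le\rho_i/8$ by~\eqref{eq:Y}, and $|v|\le2S_i\rho_i$. By homogeneity,
\begin{equation}\label{eq:U}
Y(v)\le\tfrac12|v|'\quad\text{and}\quad|v|\le8S_i|v|'\qquad\text{for all }v\in U_i.
\end{equation}
Together with~\eqref{eq:norms}, this gives $|v|'\le2|v|$ on $U_i$. Hence
\begin{equation}\label{eq:Udisc}
\{v\in U_i:|v|\le\rho_i/8\}\subseteq\D(S_i\rho_i).
\end{equation}
Proposition~\ref{prop:disc}(a) now gives $r_i\ge\rho_i/(64\kappa S_i)$, which implies~\eqref{eq:A}.

\medskip\noindent\emph{Step 3: A jump in the distortion reveals one more thick direction.} We show that for each $i=0,\ldots,n$,
\begin{equation}\label{eq:B}
S_{i+1}\le192S_i\qquad\text{or}\qquad S_{i+1}\le2^{20}\kappa S_i^4\,\frac{a_{i+1}}{\rho_{i+1}}.
\end{equation}
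For $i=0$, Proposition~\ref{prop:disc}(b) gives $S_1\le\max\{1,\kappa a_1/\rho_1\}$. If $i\ge1$ and $\rho_i=\theta$, then $S_{i+1}=S_i$. It remains to treat the case where $i\ge1$, $\rho_i>\theta$, and $S_{i+1}>192S_i$.

Write $S=S_i$, $r=\rho_{i+1}$, and $\sigma=\psi(r)$. Then $192Sr<\sigma\le S\rho_i$. Since $\sigma>r$, there is a $z\in W(r)$ such that $w=z-x$ has $|w|=\sigma$. As $x\in W(r)$, we have $|w|'\le2r$, and $Y(w)\le r/8$ by~\eqref{eq:Y}. We claim that
\begin{equation}\label{eq:angle}
|w-v|\ge\frac{\sigma}{64S}\quad\text{for all }v\in U_i.
\end{equation}
This is clear if $|v|\le\sigma/2$. If $|v|>\sigma/2$, then~\eqref{eq:norms} and~\eqref{eq:U} give
\[
|w-v|\ge|v|'-Y(v)-|w|'-Y(w)\ge\frac{|v|}{16S}-3r\ge\frac{\sigma}{32S}-\frac{\sigma}{64S},
\]
which proves the claim. In particular, $w\notin U_i$, so $i<n$.

Consider a vector $\lambda w+v$, with $\lambda\in\R$ and $v\in U_i$, whose norm $|\lambda w+v|$ is at most $\eta=\sigma/(2^{10}S^2)$. By~\eqref{eq:angle}, $|\lambda|\le64S\eta/\sigma$, and hence $|v|\le65S\eta$. It follows that
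\begin{equation}\label{eq:comb}
|\lambda|+\frac{8S|v|}{\sigma}\le\frac{584S^2\eta}{\sigma}<1.
\end{equation}
The symmetric convex set $\D(\sigma)$ contains $w$. By~\eqref{eq:scale} and~\eqref{eq:Udisc}, it also contains every $v\in U_i$ with $|v|\le\sigma/(8S)$. Thus~\eqref{eq:comb} shows that $\lambda w+v\in\D(\sigma)$. In other words, $\D(\sigma)$ contains an $(i+1)$--disc of radius $\eta$. Proposition~\ref{prop:disc}(a) gives $r_{i+1}\ge\sigma/(2^{20}\kappa S^4)$. Since $\sigma=S_{i+1}\rho_{i+1}$, the second alternative in~\eqref{eq:B} holds.

Under the first alternative in~\eqref{eq:B}, inequality~\eqref{eq:A} gives
\[
S_{i+1}\le64\kappa S_{i+1}^2\frac{a_{i+1}}{\rho_{i+1}}\le64\cdot192^2\,\kappa S_i^2\frac{a_{i+1}}{\rho_{i+1}}.
\]
As $64\cdot192^2<2^{22}$, both alternatives lead to
\begin{equation}\label{eq:chain}
S_{i+1}\le CS_i^4\,\frac{a_{i+1}}{\rho_{i+1}}\quad\text{for }i=0,\ldots,n.
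\end{equation}

\medskip\noindent\emph{Step 4: The step sizes force progress.}
Let $z$ minimize $f$ over $Z'(t')\subseteq W(\theta)$. By convexity, for $k\le j<k'$,
\[
g_j^T(x^j-z)\ge f(x^j)-f(z)\ge h'(t')=(t')^2/R.
\]
Summing~\eqref{eq:identity} over the block and using~\eqref{eq:Y} with $r=\theta$, we obtain
\[
\frac{(t')^4}{R^2}\sum_j\frac{\alpha_j}{\Delta_j}\le|z-x|^2+\frac{\theta^2}{64}\le2S_{n+1}^2\theta^2.
\]
By~\eqref{eq:wolfe} and~\eqref{eq:drop}, $\sum_j\Delta_j\le\theta^2/(c_1R)$. The Cauchy--Schwarz inequality then gives
\[
\Gamma\le\frac{c_1}{2R}\Bigg(\sum_j\frac{\alpha_j}{\Delta_j}\Bigg)\Bigg(\sum_j\Delta_j\Bigg)\le S_{n+1}^2\left(\frac{\theta}{t'}\right)^4.
\]
Since $S_{n+1}\ge1$ and $\theta\ge t'$, this and the case $i=n$ of~\eqref{eq:chain} imply that
\[
\max\{1,\Gamma\}^{1/4}\le S_{n+1}\frac{\theta}{t'}\le CS_n^4\,\frac{t}{t'}.
\]
We take logarithms here and in the other cases of~\eqref{eq:chain}, using $\rho_i\ge a_i'$:
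\begin{align*}
\ln S_i&\le4\ln S_{i-1}+\ln C+\ln(a_i/a_i')\qquad(i=1,\ldots,n),\\
\tfrac14\ln^+\Gamma&\le4\ln S_n+\ln C+\ln(a_{n+1}/a_{n+1}').
\end{align*}
Multiply the $i$--th of these $n+1$ inequalities by $4^{-i}$ and add them. The distortions cancel, leaving $4^{-(n+2)}\ln^+\Gamma\le\omega\ln C+\Phi_k-\Phi_{k'}$. Since $\omega<1/3$, this proves~\eqref{eq:rec}.
\end{proof}

\subsection{Linear Convergence}
If the step sizes in a block of length $m$ are of order one, then $\Gamma$ is of order $m$, whereas $C$ does not depend on $m$. Individual step sizes may be very small, but~\eqref{eq:steps} controls their geometric mean, and that is enough.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass:basic} holds and that $f$ satisfies~\eqref{eq:eb} on $\Lev$. Then every BFGS sequence satisfies
\begin{equation}\label{eq:main}
f(x^k)-\fmin\le4\tau(1+L)(\delta_0+D^2)\exp\big(-\lfloor k/m\rfloor\big)\quad\text{for all }k\ge0.
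\end{equation}
Here $D$ and $L$ are given by~\eqref{eq:DL}. The integer $m$, given by~\eqref{eq:const}, depends only on $\tau$, $c_1$, $c_2$, and the codimension of $\X$.
\end{thm}
\begin{proof}
We may assume that $\delta_k>0$. Let $N=\lfloor k/m\rfloor$, and let $\Gamma_l$ be the value of $\Gamma$ for the block from $lm$ to $(l+1)m$, where $0\le l<N$. By the arithmetic--geometric mean inequality,
\[
\ln\Gamma_l\ge\ln\frac{c_1m}{256\kappa}+\frac1m\sum_{j=lm}^{(l+1)m-1}\ln\alpha_j.
\]
Sum over $l$, and use~\eqref{eq:steps}, the choice of $m$, and the inequality $1+\ln(256\kappa)\le\ln C$. This gives
\[
\sum_{l=0}^{N-1}\ln\Gamma_l\ge N(4^{n+2}-1)\ln C-n\ln(1+L).
\]
Adding the inequalities~\eqref{eq:rec} for the $N$ blocks, we get
\[
\Phi_{Nm}\le\Phi_0-N\Big(\frac23-\frac1{4^{n+2}}\Big)\ln C+\frac{n\ln(1+L)}{4^{n+2}}\le\Phi_0-N+\frac{\ln(1+L)}{64}.
\]
Since $1\le2/\omega\le8$, Proposition~\ref{prop:disc}(c) now yields
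\[
\ln(R\delta_{Nm}/\kappa)\le\ln\big(R(\delta_0+D^2)\big)-N+\ln(1+L).
\]
As $\delta_k\le\delta_{Nm}$, the theorem follows.
\end{proof}

The rate carries over to the iterates and to the work done by the line search. For the latter, consider the standard bisection procedure (see, e.g.,~\cite{LO13}). It starts with the bracket $(0,\infty)$ and the trial step $1$. A trial step that violates the first condition in~\eqref{eq:wolfe} becomes the upper end of the bracket. One that violates only the second becomes the lower end. Any other is accepted. The next trial is the midpoint of the bracket, or twice its lower end if the bracket is unbounded.

\begin{coro}\label{cor:main}
Consider the setting of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] (Iterates) There is an $x^*\in\X$ with $\|x^k-x^*\|_{B_0}\le D(\delta_k/\delta_0)^{1/\kappa}$ for all $k$. In particular, $\{x^k\}$ converges R--linearly.
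\item[(b)] (Evaluations) If $0<c_1<c_2<1$ and the bisection procedure is used, then the method reaches $\delta_k\le\varepsilon$ after $O(\log(1/\varepsilon))$ evaluations of $f$ and $\nabla f$, as $\varepsilon\to0$.
\item[(c)] (Exact Line Search) Exact minimization along each search direction satisfies~\eqref{eq:wolfe} with $c_1=1/\kappa$ and $c_2=0$. Hence~\eqref{eq:main} and part (a) apply to it.
\end{enumerate}
\end{coro}
The proof is in Appendix~\ref{app:cor}.

\medskip\noindent{\bf Remark.} Linear convergence cannot be improved to superlinear convergence, even if every unit step is accepted. We recall the standard example (cf.~\cite{JRHM22}). Let $f(x)=x^4$ on $\R$, and let $\mu\approx0.755$ solve $\mu^3+\mu^2=1$. With $x^0=1$, $B_0=4/(1-\mu)$, and unit steps, the $k$--th iterate equals $\mu^k$. These steps satisfy~\eqref{eq:wolfe} whenever $c_1\le1/2\le c_2$.

\section{Applications to Degenerate Problems}
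We now verify the error bound for several classes of objectives. In the first two, its constant does not depend on the data.

\subsection{Convex Polynomials and $\ell_p$ Regression}
\begin{coro}\label{cor:poly}
The bound~\eqref{eq:main} and Corollary~\ref{cor:main} hold for all $x^0$ and $B_0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is a convex polynomial of degree $d\ge2$ that attains its minimum, and $\tau=2d^4$;
\item[(b)] $f(x)=\|Ax-b\|_p^p$ for a real $p\ge2$ and arbitrary $A$ and $b$, and $\tau=10^p$.
\end{enumerate}
\end{coro}
\begin{proof}
Fix $u,v\in\R^n$ and put $\phi(\lambda)=f(u+\lambda(v-u))$. We must show that $\phi''(0)\le\tau\osc([u,v])$.

(a) Markov's inequality~\cite{BE95} states that $\max_{[0,1]}|Q'|\le2d^2\max_{[0,1]}|Q|$ for every polynomial $Q$ of degree at most $d$. Subtract from $\phi$ the midpoint of its range on $[0,1]$, and apply the inequality twice. This gives $\phi''(0)\le2d^4\osc([u,v])$.

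(b) The function $f$ is convex and $C^2$. It attains its minimum because the range of $A$ is closed. We have
\begin{equation}\label{eq:mid}
\osc([u,v])\ge\frac{\phi(0)+\phi(1)}2-\phi(\tfrac12)=\frac12\int_0^1\min\{\lambda,1-\lambda\}\phi''(\lambda)\,d\lambda\ge\frac18\int_{1/4}^{3/4}\phi''(\lambda)\,d\lambda.
\end{equation}
The function $\phi''$ is a sum of terms $p(p-1)\gamma^2|\beta+\gamma\lambda|^{p-2}$. The set where $|\beta+\gamma\lambda|<|\beta|/10$ is empty or is the open interval between $0.9\lambda_0$ and $1.1\lambda_0$, where $\lambda_0=-\beta/\gamma$. If this interval meets $[1/4,3/4]$, then $0<\lambda_0<5/6$, so its length is at most $1/6$. Each term is therefore at least $10^{2-p}$ times its value at $0$ on a subset of $[1/4,3/4]$ of measure at least $1/3$. By~\eqref{eq:mid}, $\phi''(0)\le24\cdot10^{p-2}\osc([u,v])$.
\end{proof}
Part (a) covers the function~\eqref{eq:singular}. It also covers $\|Ax-b\|_2^q$ for even $q$, with an arbitrary initial matrix and no condition on $A$ or $b$.

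\subsection{Analytic Functions and H\"olderian Error Bounds}
For our last result we need Powell's theorem, which we quote in the form given in~\cite{GL17}.
\begin{fact}[\cite{P76}]\label{fact:powell}
If $f$ is convex and $C^2$, $\Lev$ is bounded, and $0<c_1<c_2<1$, then $f(x^k)\to\fmin$ for every BFGS sequence.
\end{fact}
The condition on $c_1$ and $c_2$ costs nothing, since~\eqref{eq:wolfe} remains true when $c_1$ is decreased and $c_2$ is increased.

\begin{thm}\label{thm:analytic}
Let $f:\R^n\to\R$ be convex with $\X\ne\emptyset$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is real analytic;
\item[(b)] $f$ is of class $C^p$ for an integer $p\ge2$, and there is a $c>0$ such that $f(x)-\fmin\ge c\cdot\dist(x,\X)^p$ on a neighborhood of $\X$.
\end{enumerate}
Then, for every BFGS sequence, $\{f(x^k)\}$ converges R--linearly to $\fmin$ and $\{x^k\}$ converges R--linearly to a point of $\X$. In case (a), the bound~\eqref{eq:main} holds from $k=0$, with a constant $\tau$ that depends only on $f$ and $f(x^0)$.
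\end{thm}
\begin{proof}
We first show that $\X$ is affine. In case (a), if $f$ is constant on a segment, then it is constant on the line through that segment. In case (b), suppose that $\X$ is not affine. Take a relative boundary point $\bar x$ and a relative interior point $\hat x$ of $\X$, and put $e=\bar x-\hat x$. A hyperplane that supports $\X$ at $\bar x$ and does not contain $\X$ misses $\hat x$. Hence $\dist(\bar x+\lambda e,\X)\ge c'\lambda$ for some $c'>0$ and all $\lambda>0$. On the other hand, $\lambda\mapsto f(\bar x+\lambda e)-\fmin$ is $C^p$ and vanishes on $[-1,0]$, so it is $o(\lambda^p)$ as $\lambda\downarrow0$. This contradicts (b).

We may therefore pass to the function $\tilde f$ of Proposition~\ref{prop:reduce}, which inherits hypothesis (a) or (b). Conversely, $f$ is the composition of $\tilde f$ with an affine map, so it inherits~\eqref{eq:eb} on corresponding level sets. Thus we may assume that $\X=\{x^*\}$ and that all level sets are compact.

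In case (a), $f$ is not constant on any line. So for each $u\in\Lev$ and each unit vector $e$, the function $\lambda\mapsto f(u+\lambda e)$ has a non--zero derivative of positive order at $0$. That derivative stays non--zero near $(u,e)$. By compactness, the orders needed are bounded, and Theorem~\ref{thm:eb} gives~\eqref{eq:eb} on $\Lev$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:main}(a).

In case (b), the growth condition shows that for each unit vector $e$, the function $\lambda\mapsto f(x^*+\lambda e)$ has a non--zero derivative at $0$ of order between $1$ and $p$. By continuity and compactness of the unit sphere, the hypothesis of Theorem~\ref{thm:eb} holds on a closed ball around $x^*$. By Fact~\ref{fact:powell}, this ball contains $\{x:f(x)\le f(x^{k_0})\}$ for some $k_0$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:main}(a) to the BFGS sequence that starts from $(x^{k_0},B_{k_0})$.
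\end{proof}

\section{Concluding Remarks}
We have shown that, for sufficiently smooth convex problems, degeneracy of finite order does not destroy the linear convergence of the BFGS method. The method needs no restart, regularization, or knowledge of that order. Beyond convexity, the analysis uses a single property of the objective, namely a global error bound in the Hessian seminorm.

The main quantitative weakness is the block length $m$ in~\eqref{eq:const}. It is polynomial in $\tau$ for fixed dimension, but doubly exponential in the dimension. We do not know whether it can be replaced by a polynomial in $n$ and $\tau$. Our argument also does not cover limited--memory updates or objectives whose infimum is not attained, such as logistic regression with separable data.

\appendix
\section*{Appendix}

\section{Proof of Proposition~\ref{prop:reduce}}\label{app:reduce}
Let $\mathcal N$ be the subspace parallel to $\X$. A finite convex function that is constant on one line is constant on every parallel line~\cite[Section~8]{R70}. Hence $f$ is invariant under translations by $\mathcal N$, and all its gradients lie in $\mathcal N^\perp$. Let $\mathcal S=B_0^{-1}\mathcal N^\perp$, which is the $B_0$--orthogonal complement of $\mathcal N$. Let the columns of $P$ be a $B_0$--orthonormal basis of $\mathcal S$.

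The set $x^0+\mathcal S$ meets $\X$ in exactly one point, so $\tilde f$ has a unique minimizer. A finite convex function with a unique minimizer has compact level sets. This proves (a). The quantities in~\eqref{eq:DL} are invariant under translations by $\mathcal N$, and $\nabla^2f(x)$ annihilates $\mathcal N$. Part (c) therefore follows from the $B_0$--orthogonality of $\mathcal S$ and $\mathcal N$ and from compactness.

For (b), note that $B_ks_k=-\alpha_kg_k$ and $y_k$ lie in $\mathcal N^\perp$. So the range of $B_{k+1}-B_k$ lies in $\mathcal N^\perp$. By induction and the non--singularity of $B_k$, we get $B_k\mathcal S=\mathcal N^\perp$ for all $k$. Thus $s_k=P\tilde s_k$ for some $\tilde s_k$. The gradient of $\tilde f$ at $\xi^k$ is $P^Tg_k$, and $(P^TB_kP)\tilde s_k=-\alpha_kP^Tg_k$. Multiplying the matrix update in~\eqref{eq:bfgs} by $P^T$ on the left and by $P$ on the right gives the BFGS update for $\tilde f$. All scalars in~\eqref{eq:wolfe} are unchanged.

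\section{Proof of Proposition~\ref{prop:update}}\label{app:update}
We have $B_ks_k=-\alpha_kg_k$ and $s_k^TB_ks_k=\alpha_k\Delta_k$. Hence
\[
B_{k+1}-\frac{y_ky_k^T}{y_k^Ts_k}=B_k-\frac{\alpha_k}{\Delta_k}g_kg_k^T.
\]
This symmetric matrix annihilates $s_k$, so its quadratic form takes the same value at $z-x^{k+1}$ and at $z-x^k$. This proves (a). Part (b) follows from~\eqref{eq:wolfe} and the classical formula $\det B_{k+1}=(y_k^Ts_k/s_k^TB_ks_k)\det B_k$; see~\cite{P76,BN89}.

For (c), write $y_k=G_ks_k$ with $G_k=\int_0^1\nabla^2f(x^k+\lambda s_k)\,d\lambda$. Since $0\preceq G_k\preceq LI$, we have $\|y_k\|_2^2\le Ly_k^Ts_k$, and so $\tr B_{k+1}\le\tr B_k+L$. By the arithmetic--geometric mean inequality,
\[
\ln\det B_k\le n\ln(1+kL/n)\le n\ln(1+L)+n\ln(1+k/n)\le n\ln(1+L)+k.
\]
Part (b) gives $\sum_{j<k}\ln\alpha_j\ge k\ln(1-c_2)-\ln\det B_k$, and~\eqref{eq:steps} follows.

\section{Proof of Proposition~\ref{prop:eb}}\label{app:eb}
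(a) Write $w=(v_1-u)-(v_2-u)$ with $v_1,v_2\in Z$. By~\eqref{eq:eb}, each of the two terms has length at most $(\tau\osc(Z))^{1/2}$ in the seminorm of $\nabla^2f(u)$. Now use the triangle inequality.

(b) With $G_j$ as in Appendix~\ref{app:update}, the Cauchy--Schwarz inequality gives $(y_j^Tw)^2\le(y_j^Ts_j)(w^TG_jw)$. Since $[x^j,x^{j+1}]\subseteq Z$, part (a) gives $w^TG_jw\le\kappa\osc(Z)$.

(c) Let $u\ne v$ be points of $\X$, and put $\phi(\lambda)=f(u+\lambda(v-u))-\fmin$. Suppose that $\phi$ has a largest zero $\lambda_0\ge1$. For small $\varepsilon>0$, the segment corresponding to $[0,\lambda_0+\varepsilon]$ lies in $\Lev$ and has oscillation $\phi(\lambda_0+\varepsilon)>0$. By (a), $\phi''\le\kappa\phi(\lambda_0+\varepsilon)$ on that interval. Since $\phi(\lambda_0)=\phi'(\lambda_0)=0$, we get $\phi(\lambda_0+\varepsilon)\le\frac12\kappa\varepsilon^2\phi(\lambda_0+\varepsilon)$. This is impossible for small $\varepsilon$. Exchanging $u$ and $v$, we conclude that $\X$ contains the whole line through them.

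\section{Proof of Corollary~\ref{cor:main}}\label{app:cor}
We use the normalization of Section~\ref{sec:conv}.

(a) For a unit vector $e$, let $\phi(\lambda)=f(x^*+\lambda e)-\fmin$, and let $T\in(0,D]$ satisfy $\phi(T)=\delta_0$. For $\lambda\in(0,T]$, Proposition~\ref{prop:eb}(a) gives $\phi''\le\kappa\phi(\lambda)/\lambda^2$ on $[0,\lambda]$. Integrating, we obtain $\lambda\phi'(\lambda)\le\kappa\phi(\lambda)$. Thus $\phi(\lambda)/\lambda^\kappa$ is non--increasing, and $\phi(\lambda)\ge\delta_0(\lambda/D)^\kappa$ on $(0,T]$. Apply this to the ray through $x^k$.

(b) Fix an iteration $j$. Put $\phi(\lambda)=f(x^j-\lambda B_j^{-1}g_j)$ and $q_j=-\phi'(0)=\Delta_j/\alpha_j$. By convexity, the first condition in~\eqref{eq:wolfe} holds exactly for steps in an interval $(0,\beta]$, and the second exactly for steps in an interval $[\gamma,\infty)$. We have $\phi'\le-c_2q_j$ on $[0,\gamma]$, so $\gamma<\beta$. The oscillation of $\phi$ on $[0,\beta]$ is at most $\beta q_j$. Proposition~\ref{prop:eb}(a) therefore gives $\phi''\le\kappa q_j/\beta$, and hence $\phi'\le(\kappa-1)q_j$, on $[0,\beta]$. It follows that
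\[
-c_1\beta q_j=\phi(\beta)-\phi(0)\le-c_2\gamma q_j+(\kappa-1)(\beta-\gamma)q_j,
\]
and so $\beta-\gamma\ge(c_2-c_1)\beta/\kappa$.

The bracket always contains $[\gamma,\beta]$. After at most $|\log_2\alpha_j|+2$ trials, either a step has been accepted or the bracket has the form $(2^i,2^{i+1})$, whose length is less than $\beta$. Each further rejection halves the bracket. So iteration $j$ uses at most $|\log_2\alpha_j|+\log_2(\kappa/(c_2-c_1))+3$ trials.

Let $k$ be the last index with $\delta_k>\varepsilon$. By Theorem~\ref{thm:main}, $k=O(\log(1/\varepsilon))$. It remains to bound $\sum_{j\le k}|\ln\alpha_j|$. Apply Proposition~\ref{prop:rec} to blocks of length one, and then use Proposition~\ref{prop:disc}(c):
\[
\sum_{j<k}\ln^+\alpha_j\le k\ln\frac{2R}{c_1}+4^{n+2}\Big(\frac k3\ln C+\Phi_0-\Phi_k\Big)=O(\log(1/\varepsilon)).
\]
For the last step, convexity and Proposition~\ref{prop:update}(c) give
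\[
\delta_k^2\le q_k\|x^k-x^*\|_{B_k}^2\le q_k(n+kL)D^2.
\]
Since $\Delta_k\le\delta_k/c_1$, we get $\alpha_k\le(n+kL)D^2/(c_1\varepsilon)$. Finally, $|\ln\alpha|=2\ln^+\alpha-\ln\alpha$, so~\eqref{eq:steps} yields $\sum_{j\le k}|\ln\alpha_j|=O(\log(1/\varepsilon))$.

(c) An exact step has $g_{k+1}^Ts_k=0$, so $y_k^Ts_k=\Delta_k$. Proposition~\ref{prop:eb}(b), with $Z=[x^k,x^{k+1}]$ and $w=s_k$, then gives $\Delta_k\le\kappa(f(x^k)-f(x^{k+1}))$.

\begin{thebibliography}{99}

\bibitem{BE95} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{BNW88} J.~Bruna, A.~Nagel, and S.~Wainger. Convex hypersurfaces and Fourier transforms. \emph{Ann. of Math.}, 127:333--365, 1988.

\bibitem{BN89} R.~H. Byrd and J.~Nocedal. A tool for the analysis of quasi--Newton methods with application to unconstrained minimization. \emph{SIAM J. Numer. Anal.}, 26:727--739, 1989.

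\bibitem{DK85} D.~W. Decker and C.~T. Kelley. Broyden's method for a class of problems having singular Jacobian at the root. \emph{SIAM J. Numer. Anal.}, 22:566--574, 1985.

\bibitem{DJYZ26} L.~Ding, Q.~Jin, J.~Yang, and B.~Zhou. On the complexity of BFGS method for smooth convex optimization without strong convexity. arXiv:2608.16009, 2026.

\bibitem{GL17} J.~Guo and A.~S. Lewis. BFGS convergence to nonsmooth minimizers of convex functions. arXiv:1703.06690, 2017.

\bibitem{JJM24} Q.~Jin, R.~Jiang, and A.~Mokhtari. Non--asymptotic global convergence analysis of BFGS with the Armijo--Wolfe line search. arXiv:2404.16731, 2024.

\bibitem{JM25} Q.~Jin and A.~Mokhtari. Affine--invariant global non--asymptotic convergence analysis of BFGS under self--concordance. arXiv:2507.00361, 2025.

\bibitem{JRHM22} Q.~Jin, T.~Ren, N.~Ho, and A.~Mokhtari. Statistical and computational complexities of BFGS quasi--Newton method for generalized linear models. arXiv:2206.00207, 2022.

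\bibitem{LO13} A.~S. Lewis and M.~L. Overton. Nonsmooth optimization via quasi--Newton methods. \emph{Math. Program.}, 141:135--163, 2013.

\bibitem{LT93} Z.-Q. Luo and P.~Tseng. Error bounds and convergence analysis of feasible descent methods: A general approach. \emph{Ann. Oper. Res.}, 46:157--178, 1993.

\bibitem{Pi85} A.~Pinkus. \emph{$n$--Widths in Approximation Theory}. Springer, 1985.

\bibitem{P62} M.~J.~D. Powell. An iterative method for finding stationary values of a function of several variables. \emph{Comput. J.}, 5:147--151, 1962.

\bibitem{P76} M.~J.~D. Powell. Some global convergence properties of a variable metric algorithm for minimization without exact line searches. In \emph{Nonlinear Programming}, SIAM--AMS Proceedings 9, pages 53--72, 1976.

\bibitem{R70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{RN21} A.~Rodomanov and Y.~Nesterov. New results on superlinear convergence of classical quasi--Newton methods. \emph{J. Optim. Theory Appl.}, 188:744--769, 2021.

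\bibitem{S13} A.~M.-C. So. Non--asymptotic convergence analysis of inexact gradient methods for machine learning without strong convexity. arXiv preprint, September 2013.

\bibitem{X26} Y.~Xie. BFGS on convex nonsmooth functions: Convergence and failure. arXiv:2611.39599, 2026.

\end{thebibliography}
\end{document}
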